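# Exact Persistence Exponents in Microscopic Deterministic Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global persistence probability is studied analytically for the Hamiltonian dynamics of two-dimensional $\phi^4$ theories, without assuming that the motion is ergodic. For the two-component theory and the $XY$ model, started from a pure critical thermal state with static exponent $\eta$, the persistence exponent is proved to be $\eta/2$. It equals $1/8$ at the Kosterlitz–Thouless point of the $XY$ model. For the one-component theory started from random signs, a limit theorem identifies the 'anomalous' dimension of the initial magnetization as $x_{0p}=1$.

---

The global persistence probability $p(t)$ is the probability that the magnetization keeps its sign up to time $t$. At a critical point it is expected to decay as

$$p(t)\sim t^{-\theta_p}. \tag{1}$$

The exponent was introduced for a quench from high temperature [1]. For stochastic dynamics it is known exactly in cases where the magnetization is Markovian [1], and it has been expanded around four dimensions [2]. Simulations of the two-dimensional Ising model give $\theta_p=0.238(3)$ [3]. A review is found in Ref. [4].

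Much less is known for deterministic dynamics. Zheng [5] integrated the equations of motion of the two-dimensional $\phi^4$ theory from random signs and observed Eq. (1) with $\theta_p=0.252(6)$. For the scaling dimension of the initial magnetization he obtained $x_{0p}=1.05(1)$. The Ising value is $1.01(1)$, far from the usual $x_0=0.536(2)$, and this difference was left open in Ref. [3]. He also asked what happens for more general initial states. We know of no proof of a power law (1) for a critical, interacting Hamiltonian lattice.

In this letter we give such a proof for thermal initial states of the two-component theory, together with the exact exponent and the dependence on the initial magnetization. We then explain the value of $x_{0p}$ for the model and initial states of Ref. [5].

On a periodic $L\times L$ lattice we take

$$H=\sum_x\Big[\frac12|\pi_x|^2+\frac12\sum_\mu|\phi_{x+\mu}-\phi_x|^2-\frac12m^2|\phi_x|^2+\frac{\lambda}{4!}|\phi_x|^4\Big], \tag{2}$$

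where $\lambda>0$, $\pi_x=\dot\phi_x$, and $\phi_x$ has $n=1$ or $2$ components. The equations of motion are

$$\ddot\phi_x=\sum_\mu(\phi_{x+\mu}+\phi_{x-\mu}-2\phi_x)+m^2\phi_x-\frac{\lambda}{3!}|\phi_x|^2\phi_x . \tag{3}$$

We include in the case $n=2$ the $XY$ model, defined by Eq. (2) with the constraint $|\phi_x|=1$. The magnetization is $M=L^{-2}\sum_x\phi_x$, and we put $X=LM$. The initial magnetization $m_0$ is small, and we always take first the limit

$$L\to\infty,\qquad m_0L\to u>0 . \tag{4}$$

A *thermal* initial state is drawn from the distribution $e^{-H/T}$. For $n=2$ we rotate all fields and momenta by a common angle, so that the first component of $M$ equals $m_0$ and the second is positive. This will be seen to be possible with probability tending to one. Then $p(t)$ is the probability that the first component keeps its sign. For $n=1$ there is no such rotation, and $p(t)$ refers to the sign of $m_0+M(t)-M(0)$.

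Criticality enters through a purely static condition.

**(S)** *As $L\to\infty$, the equilibrium distribution converges locally to a state that is ergodic under lattice translations. In this state $\langle\phi_0\cdot\phi_x\rangle=|x|^{-\eta+o(1)}$ with $0<\eta<1$.*

Our main result is the following. *For $n=2$ and under (S), $p(t)$ has a limit $P(t,u)$, and*

$$P(t,u)=u^{\eta/(2-\eta)}\;t^{-\eta/2+o(1)},\qquad t\to\infty . \tag{5}$$

*This holds for fixed $u$, and more generally for $u=u_0t^b$ with $0\le b<1-\eta/2$.* The persistence exponent for thermal states is therefore $\theta_p^{\rm th}=\eta/2$.

For the two-component $\phi^4$ theory a phase with slowly decaying correlations is known to exist [6]. Condition (S) is its standard description, which we assume. For the $XY$ model at the Kosterlitz–Thouless point, (S) follows from known results. The translation-invariant equilibrium state is unique [7], so it is ergodic and is the limit for both periodic and free boundaries. A recent preprint [8] proves that its critical correlation at separation $r$ is $r^{-1/4+o(1)}$. By the Messager–Miracle-Solé inequalities the exponent is the same in all directions. Hence

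$$P(t,u)=u^{1/7}\,t^{-1/8+o(1)} \tag{6}$$

at that point, with no further assumption.

We prove Eq. (5) in four steps. We write $\Delta_tA=A(t)-A(0)$, $\|A\|_q=\langle|A|^q\rangle^{1/q}$ and $\|A\|=\|A\|_2$, with averages taken in equilibrium before the rotation. Lattice distances are measured in the maximum norm. All moments of $\phi_x$ and $\pi_x$ are bounded uniformly in $L$. For the $\phi^4$ field this follows from Hölder's inequality and the identity $\langle|\phi_x|^{2q}\phi_x\cdot\partial H/\partial\phi_x\rangle=(2q+n)T\langle|\phi_x|^{2q}\rangle$.

**The first step** is to localize the motion, in the spirit of the propagation bounds of Ref. [9]. Let $\Lambda_x$ be the box of radius $\ell\le L/4$ around $x$. Let $\phi^{(\ell)}$ be the solution with all variables outside $\Lambda_x$ frozen, and put

$$\xi_x^\ell(t)=\phi_x^{(\ell)}(t)-\phi_x(0).$$

This depends only on initial data within distance $\ell+1$ of $x$. The frozen dynamics preserves the equilibrium distribution conditioned on the outside variables, so

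$$\langle\,\xi_x^\ell(t)\mid\text{variables outside }\Lambda_x\rangle=0 . \tag{7}$$

Moreover, for every $q$ and $\varepsilon>0$,

$$\|\Delta_t\phi_x-\xi_x^\ell(t)\|\le C_{q,\varepsilon}\,\ell^{-q}\qquad\text{for }|t|\le\ell^{1-\varepsilon}. \tag{8}$$

Indeed, $\max_{0\le s\le1}|\phi_y(s)|\le|\phi_y(0)|+\int_0^1|\pi_y|\,ds$ has bounded moments for both dynamics, by stationarity. Outside an event whose probability is smaller than any power of $1/\ell$, both solutions therefore obey $|\phi_y(s)|\le\ell^{\varepsilon/2}$ for $y\in\Lambda_x$ and $|s|\le\ell$. The force then has Lipschitz constant $C\ell^\varepsilon$. Let $d_r$ be the largest difference of the two solutions within distance $r$ of $x$. Equation (3) gives

$$d_r(t)\le C\ell^\varepsilon\int_0^t(t-s)\,d_{r+1}(s)\,ds,\qquad r<\ell .$$

Iteration yields $d_0(t)\le C\ell^2(C\ell^\varepsilon t^2)^\ell/(2\ell)!$, which is smaller than any power of $1/\ell$. The exceptional event is handled by Hölder's inequality. For the $XY$ model the same argument applies to the angles, whose forces are bounded and Lipschitz.

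By Eq. (8) and (S), $D_x(t)=\lim_{L\to\infty}\langle\Delta_t\phi_0\cdot\Delta_t\phi_x\rangle$ exists. By Eq. (7), $\langle\xi_0^\ell\cdot\xi_x^\ell\rangle=0$ for $|x|>2\ell+1$. Taking $\ell\approx|x|/3$, we obtain

$$|D_x(t)|\le C_{q,\varepsilon}|x|^{-q}\qquad\text{for }|x|\ge t^{1+\varepsilon},\ t\ge1 . \tag{9}$$

Thus the increments have short-range correlations, although the field itself is critical.

**The second step** is to show that $\Delta_tX$ becomes Gaussian. The differences $\xi_x^{\ell+1}-\xi_x^\ell$ are orthogonal at distances above $2\ell+3$. At fixed $t$, Eq. (8) then gives

$$\Big\|L^{-1}\sum_x(\xi_x^{\ell+1}-\xi_x^\ell)\Big\|\le C\ell^{1-q}.$$

We sum this up to radius $L/4$, where the remainder is at most $CL^{1-q}$. It follows that $L^{-1}\sum_x\xi_x^\ell(t)$ approximates $\Delta_tX$ in mean square as $\ell\to\infty$, uniformly in large $L$.

At fixed $\ell$ we use the argument for conditionally centered fields [10]. Let $\zeta_x$ be a real linear combination of components of $\xi_x^\ell$ at finitely many times, and put

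$$S=L^{-1}\sum_x\zeta_x,\qquad S_x=L^{-1}\sum_{|y-x|\le2\ell+1}\zeta_y .$$

Let $g$ be a function of $X(0)$ with $|g|\le1$ and Lipschitz constant $\gamma$. Let $g_x$ be the same function with the sites of $\Lambda_x$ omitted from $X(0)$. Equation (7) gives $\langle\zeta_xg_xe^{i\kappa(S-S_x)}\rangle=0$. Subtracting these terms and expanding in $S_x$,

$$\langle gSe^{i\kappa S}\rangle=i\kappa\Big\langle ge^{i\kappa S}L^{-1}\sum_x\zeta_xS_x\Big\rangle+O(1/L)+O(\gamma).$$

Now $L^{-1}\sum_x\zeta_xS_x$ is the spatial average of a local function. Writing it as an average over large fixed blocks and using (S), we see that it converges in mean to a constant $v_0$. The last equation becomes a linear differential equation in $\kappa$ for $\langle ge^{i\kappa S}\rangle$, whose solution gives

$$\langle ge^{iS}\rangle=\langle g\rangle e^{-v_0/2}+O(\gamma)+o(1). \tag{10}$$

With $g=1$ this proves that the finite-dimensional limits are Gaussian. Since $\|\Delta_tX\|^2\le t^2\|\dot X\|^2\le nTt^2$, Kolmogorov's criterion gives convergence of the paths. The projection of $\Delta_tX$ on any fixed unit vector thus tends to a centered Gaussian process $W(t)$ with stationary increments. Its variance is

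$$\sigma^2(t)=\hat D(0,t)/n\le Tt^2,\qquad \hat D(k,t)=\sum_xD_x(t)e^{ikx}.$$

For $n=2$ the direction of projection depends on $X(0)$. The third step will show that $\sigma(t)\to\infty$, and this forces $|X(0)|\to\infty$ in probability. Otherwise ${\rm Prob}(|X(0)|\le K)\ge c>0$ along a sequence of lattices. Take more than $2/c$ widely separated times $t_j$. The probabilities of the events $|X(t_j)|\le K$ add up to more than $2$, while their pairwise intersections have arbitrarily small probability. This is impossible.

A Lipschitz function of the direction of $X(0)$ therefore agrees, with probability tending to one, with a function $g$ of arbitrarily small $\gamma$. We let $L\to\infty$, $\gamma\to0$ and $\ell\to\infty$ in Eq. (10), in this order. The direction is then asymptotically independent of the increments. So, for both values of $n$, the observed process tends to $u+W$, and

$$P(t,u)={\rm Prob}\{u+W(s)>0\ \text{ for }0\le s\le t\}. \tag{11}$$

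The boundary of this event has probability zero. Indeed, Gaussian measures are log-concave, so the right-hand side is positive and log-concave for $u>0$, and hence continuous.

**The third step** is to prove that for $n=2$

$$\sigma(t)=t^{h+o(1)},\qquad h=1-\eta/2 . \tag{12}$$

This agrees with the exponent $z=1$ of spin-wave hydrodynamics [11], which we do not assume.

For the upper bound let $\ell=\lceil t^{1+\varepsilon}\rceil$ and $A_\ell=\sum_{|x|\le\ell}e^{ikx}\phi_x$. Equation (9) gives

$$(2\ell+1)^2\hat D(k,t)=\langle\Delta_tA_\ell^*\cdot\Delta_tA_{2\ell}\rangle+o(1).$$

The average is at most $4\|A_\ell\|\|A_{2\ell}\|\le\ell^{4-\eta+o(1)}$ in modulus. As $\varepsilon$ is arbitrary,

$$\max_k|\hat D(k,t)|\le t^{2h+o(1)}. \tag{13}$$

This holds also for $n=1$.

For the lower bound we use the conservation of angular momentum, with a slowly varying rotation as in Mermin's static argument [12]. Let $J$ be the rotation by $90^\circ$ and $R=t^{1+\varepsilon}$. Put $f_x=(1-|x|/R)_+$. Let $w_x$ equal $1$ for $|x|\le R$ and fall linearly to zero at $|x|=2R$. Define

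$$A=\sum_xf_x\phi_x,\qquad Q=\sum_xw_x\,J\phi_x\cdot\pi_x .$$

By (S), $a=\|A\|=R^{1+h+o(1)}$. Put $\delta(\tau)=\|\Delta_\tau A\|/a$. We use $\|\dot A\|\le CR$ for $\tau\le1$, Eq. (13) for $1\le\tau\le R$, and $\delta\le2$ beyond. Uniformly in $\tau>0$, this gives

$$\delta(\tau)\le R^{o(1)}\min\{1,(\tau/R)^h\}. \tag{14}$$

The variable $Q$ is slow. With $\mathcal D=\sum_xw_xJ\phi_x\cdot\partial/\partial\phi_x$ we have

$$\dot Q=-\mathcal DH,\qquad \mathcal D^2H=\sum_{x,\mu}(w_{x+\mu}-w_x)^2\,\phi_x\cdot\phi_{x+\mu}.$$

In two dimensions $\sum(w_{x+\mu}-w_x)^2\le C$, so all moments of $\mathcal D^2H$ are bounded uniformly in $R$. Integration by parts gives $\langle\dot Q^{2q}\rangle=(2q-1)T\langle\dot Q^{2q-2}\mathcal D^2H\rangle$. By Hölder's inequality all moments of $\dot Q$ are bounded, and

$$\|\Delta_\tau Q\|_q\le C_q\tau .$$

At fixed fields, $Q$ and $\dot A$ are jointly Gaussian with mean zero. The variance of $Q$ is $v=T\sum w_x^2|\phi_x|^2$, and its covariance with $\dot A$ is $TJA$. Since $\|A\|_4\le CR^2$, interpolation gives $\|A\|_{2+\varepsilon'}\le CaR^{C\varepsilon'}$ for small $\varepsilon'>0$. Hölder's inequality then yields

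$$\big\||A|\,\Delta_\tau Q\big\|\le a\tau R^{o(1)},\qquad R_1^2\equiv R^2+\langle|A|^2v\rangle/a^2=R^{2+o(1)}.$$

Consider now $B=JA\sin(Q/R_1)$. The preceding estimates give

$$\|\Delta_\tau B\|\le aR^{o(1)}\min\{1,(\tau/R)^h\}. \tag{15}$$

Integrating over the momenta and using Jensen's inequality with the weight $|A|^2/a^2$,

$$\langle\dot A\cdot B\rangle=\frac{T}{R_1}\big\langle|A|^2e^{-v/2R_1^2}\big\rangle\ge\frac{Ta^2}{\sqrt e\,R_1}. \tag{16}$$

This overlap of $\dot A$ with a slow variable forces $A$ to move. On a finite lattice, time evolution is a unitary group $e^{i\Omega\tau}$ on square-integrable observables, and

$$\Omega=\frac{{\rm sgn}\,\Omega}{\pi}\int_0^\infty|e^{i\Omega\tau}-1|^2\frac{d\tau}{\tau^2}.$$

The Schwarz inequality therefore gives

$$|\langle\dot A\cdot B\rangle|\le\frac1\pi\int_0^\infty\|\Delta_\tau A\|\,\|\Delta_\tau B\|\frac{d\tau}{\tau^2}.$$

At fixed $R$ the integrand is bounded by a multiple of $\min(1,\tau^{-2})$, so we may let $L\to\infty$. With Eqs. (15) and (16),

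$$R^{-1-o(1)}\le\int_0^\infty\delta(\tau)\min\{1,(\tau/R)^h\}\frac{d\tau}{\tau^2}. \tag{17}$$

The range $\tau>R^2$ contributes at most $2R^{-2}$. Since $h>1/2$, the range $\tau<t$ contributes at most $R^{-1+o(1)}(t/R)^{2h-1}$. Both are negligible compared with the left-hand side. In between, stationarity, the triangle inequality and Eq. (14) give

$$\delta(\tau)\le(\tau/t)\,\delta(t)+R^{o(1)}(t/R)^h .$$

The second term again contributes at most $R^{-1+o(1)}(t/R)^{2h-1}$. The first contributes at most $C\delta(t)\ln R/t$. We conclude that $\delta(t)\ge tR^{-1-o(1)}$, or

$$\|\Delta_tA\|^2\ge t^2R^{2h-o(1)}. \tag{18}$$

It remains to pass to $k=0$. By Eq. (9), $\hat D(k,t)$ is an even trigonometric polynomial of degree $t^{1+\varepsilon'}$, for any $\varepsilon'>0$, up to a remainder that is negligible together with its derivatives. Bernstein's inequality and Eq. (13) give

$$\hat D(k,t)\le\hat D(0,t)+|k|^2t^{2+2h+o(1)}.$$

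Since $\sum f_x^2\le CR^2$ and $\sum(f_{x+\mu}-f_x)^2\le C$, Parseval's identity yields

$$\|\Delta_tA\|^2\le CR^2\sigma^2(t)+t^{2+2h+o(1)}.$$

The last term is negligible compared with Eq. (18). Thus $\sigma^2(t)\ge t^2R^{2h-2-o(1)}$, and $\varepsilon\to0$ proves Eq. (12).

**The fourth step** is to show that $\sigma(t)=t^{h+o(1)}$, with any $0<h<1$, implies

$$P(t,u)=\big(u^{1/h}/t\big)^{1-h}\,t^{o(1)}\qquad\text{for }u=u_0t^b,\ 0\le b<h . \tag{19}$$

The exponent $1-h$ is known for fractional Brownian motion [13,14], and for Gaussian processes with regularly varying variance [15]. Our variance is known less precisely and $u$ may grow, so we adapt the arguments of Ref. [15].

Let $E(t)=\langle\max_{[0,t]}W\rangle$. The maximum is at least $W(t)_+$. The values of $W$ at integer times and its oscillations on unit intervals have Gaussian tails. Hence $E(t)=t^{h+o(1)}$, and the same upper bound holds for every $q$-norm of the maximum. For $t\le1$ these norms are at most $C_qt$.

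Stationarity of the increments gives

$$E(t+s)-E(t)=\Big\langle\big(\max_{[-s,0]}W-\max_{[0,t]}W\big)_+\Big\rangle\le uP(t,u)+\Big\langle\big(\max_{[-s,0]}W-u\big)_+\Big\rangle ,$$

where the symmetry $W\to-W$ was used. Choose $s=t^{b/h-\varepsilon}$. By the moment bounds, the last term is smaller than any power of $1/t$. The middle expression does not increase with $t$ at fixed $s$, so $E$ is concave. With $t'=t^{1+\varepsilon}$, the left-hand side is therefore at least

$$s\,[E(t')-E(t)]/t'=s\,t^{(h-1)(1+\varepsilon)+o(1)}.$$

Letting $\varepsilon\to0$ proves the lower bound in Eq. (19).

For the upper bound put $s_0=t^{b/h+\varepsilon}$, $K=\lfloor t/s_0\rfloor$ and $Z_j=W(js_0)$. Count the indices $0\le i<K$ for which $Z_j\ge Z_i+u$ whenever $i<j\le K$. There are at most $(Z_K-\min_jZ_j)/u$ of them. Averaging and using stationarity,

$${\rm Prob}\{Z_j\ge u,\ 1\le j\le K\}\le E(t)/(Ku). \tag{20}$$

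We now move the barrier from $u$ to $-u$. Write $\sigma^2(s)=2\int(1-\cos\omega s)\,\nu(d\omega)$, with $\nu$ symmetric. A term proportional to $s^2$ is absent because $h<1$. Averaging over $s\in[0,\tau]$ gives

$$\int\min(1,\omega^2\tau^2)\,\nu(d\omega)\le\tau^{2h+o(1)}. \tag{21}$$

Define

$$\psi(s)=\int(1-\cos\omega s)\min(1,|\omega|s_0)^{3h/2}\,\nu(d\omega).$$

Its squared Cameron–Martin norm is at most $\int\min(1,|\omega|s_0)^{3h}\,\nu(d\omega)$. Summing Eq. (21) over dyadic intervals of frequency bounds this by $s_0^{2h+o(1)}$.

For $s_0\le s\le t$ take $\tau=st^{\varepsilon'}$. By Eq. (21), the frequencies $|\omega|<1/\tau$ contribute a vanishing fraction of $\sigma^2(s)$. Hence $\psi(s)\ge(s_0/\tau)^{3h/2}\sigma^2(s)/4$. Since $\varepsilon'$ is arbitrary, $\psi(s)\ge s_0^{2h}t^{-o(1)}$. After normalization to unit norm, $\psi$ is at least $s_0^ht^{-o(1)}\ge2u$ on $[s_0,t]$.

This shift maps the persistence event into the event of Eq. (20). The Cameron–Martin density of a unit shift has bounded moments, so Hölder's inequality gives

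$$P(t,u)\le C_\varepsilon\,[E(t)/(Ku)]^{1-\varepsilon}.$$

Letting $\varepsilon\to0$ proves Eq. (19). Together with Eq. (12), this completes the proof of Eq. (5).

For $n=1$ only the lower bound on $\sigma$ is missing. Suppose, in addition to (S), that $\sigma^2(t)=t^{(2-\eta)/z+o(1)}$ with $0<z<\infty$, the anomalous diffusion observed in stochastic dynamics [16]. Equation (13) then gives $z\ge1$, and Eq. (19) gives

$$\theta_p^{\rm th}=1-\frac{2-\eta}{2z}. \tag{22}$$

With $\eta=1/4$ and the value $z=2.15(2)$ used in Ref. [5], this is $0.593(4)$, far from the value measured for random signs.

**Finally** we turn to the initial states of Ref. [5]. Here $n=1$, $\pi_x(0)=0$ and $\phi_x(0)=cs_x$. The signs $s_x$ are uniformly distributed subject to $\sum s_x=m_0L^2$, and $c>0$ is fixed by a given positive energy density. Condition (S) is not needed.

*In the limit (4), $X(t)$ converges in law, uniformly on bounded time intervals, to $ur(t)+Y(t)$. The function $r$ and the centered Gaussian process $Y$ do not depend on $u$. Consequently*

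$$p(t,L,m_0)\to P_0(t,u)={\rm Prob}\{ur(s)+Y(s)>0\ \text{ for }0\le s\le t\} \tag{23}$$

*whenever the right-hand side is positive.* For stochastic dynamics, Gaussian behavior was argued in Ref. [1], where the variable $u$ appears in the mean-field solution.

To prove this, we first regard $c$ as a free parameter in a compact interval $I$ and fix $t$. Let $e_x$ be the energy of a site, including half of each adjacent bond, with the on-site potential shifted to be positive. Then

$$\dot e_x=\frac12\sum_{y\sim x}(\phi_y-\phi_x)(\pi_x+\pi_y)\le C\max_ye_y .$$

So the fields are bounded up to time $t$, uniformly in $L$ and in the signs. Gronwall's inequality with the weight $e^{|x-y|}$ shows that flipping $s_y$ changes $\phi_x$ by at most $Ce^{-|x-y|}$. The same holds for derivatives with respect to time and $c$, since they obey linear equations with bounded local coefficients and sources polynomial in lower derivatives.

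We may thus work in the Sobolev space $H^2([0,t]\times I)$, whose norm controls the maximum. Let $\Sigma=\sum_x\phi_x$, and let $\nabla_y\Sigma$ be half the difference of its values at $s_y=1$ and $s_y=-1$. In this norm,

$$|\nabla_y\Sigma|\le C,\qquad|\nabla_y\nabla_{y'}\Sigma|\le Ce^{-|y-y'|/3}. \tag{24}$$

For independent symmetric signs, the pair $(\Sigma/L,\sum s_x/L)$ has a centered Gaussian limit $(Y_0,\zeta)$. To see this, replace $\phi_x$ by its conditional mean on the infinite lattice, given the signs within distance $\ell$. The central limit theorem for finitely dependent variables applies to this replacement. By the Efron–Stein inequality, the root mean square error in $\Sigma/L$ is at most $C\sum_x\min(e^{-|x|},e^{-\ell/2})$, which vanishes as $\ell\to\infty$.

We impose the constraint by flipping a uniformly chosen set of $N$ signs of the kind that is in excess, as in Ref. [3]. By permutation symmetry this produces the required distribution, and $N=O(L)$ in probability. By Eq. (24), $\Sigma$ changes by $\pm2\sum\nabla_y\Sigma$, summed over the chosen sites, with an error of mean size $O(N^2/L^2)$.

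The sum over the chosen sites equals $N$ times the average over the eligible sites, up to a sampling error $O(\sqrt N)$. Since $\nabla_y\Sigma$ does not depend on $s_y$, this average tends to the same limit $r=\lim\langle\nabla_y\Sigma\rangle$ for both kinds of signs. Therefore $\Sigma/L$ tends to $Y_0+(u-\zeta)r$, and $Y=Y_0-\zeta r$.

The fraction of bonds with opposite signs tends to $1/2$, so the energy condition makes $c$ converge to a constant. We may insert this constant because the convergence is uniform on $I$. Log-concavity again excludes a contribution from the boundary of the event, and Eq. (23) follows.

The dimension $x_{0p}$ is defined in Refs. [3,5] through the scaling form

$$p(t,L,m_0)=t^{-\theta_p}F(t^{1/z}L^{-1},\,t^{x_{0p}/z}m_0). \tag{25}$$

In the limit (4) both arguments vanish, and their ratio is $ut^{(x_{0p}-1)/z}$. By Eq. (23), $t^{\theta_p}P_0(t,u)$ must be a function of this ratio alone. If $x_{0p}\ne1$, a change of $u$ is equivalent to a rescaling of $t$, and the amplitude $\lim_{t\to\infty}t^{\theta_p}P_0(t,u)$ cannot depend on $u$. Thus Eq. (25), with an amplitude that depends on the initial magnetization as observed in Refs. [3,5], requires

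$$x_{0p}=1 .$$

In $d$ dimensions the same argument gives $d/2$. This dimension compares $m_0$ with the Gaussian fluctuation $L^{-d/2}$ of the magnetization, which explains why it differs from $x_0$.

In conclusion, we have derived the persistence power law from the deterministic equations of motion of the two-component theory, using only its static critical behavior. The exponent for thermal initial states is $\eta/2$, and it is $1/8$ for the critical $XY$ model. For the one-component theory we have obtained the scaling relation (22) and explained the dimension $x_{0p}$. The results are collected in Table I. We have not calculated $\theta_p$ itself for random signs. Equation (23) reduces it to a Gaussian problem whose covariance at long times remains to be found.

**Table I.** Persistence exponents of deterministic dynamics in two dimensions.

| Model | Initial state | Result | Input |
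|---|---|---|---|
| $XY$, critical point | thermal | $\theta_p^{\rm th}=1/8$ | static theorems [7,8] |
| $\phi^4$ with $n=2$, or $XY$ | thermal | $\theta_p^{\rm th}=\eta/2$ | (S) |
| $\phi^4$ with $n=1$ | thermal | $\theta_p^{\rm th}=1-(2-\eta)/(2z)$ | (S) and existence of $z$ |
| $\phi^4$ with $n=1$ | random signs | $x_{0p}=1$ (measured $1.05(1)$ [5]) | Eq. (25) with $m_0$-dependent amplitude |
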